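\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcounter{abschnitt}
\newtheorem{satz}{Theorem}
\newtheorem{theorem}{Theorem}[abschnitt]
\newtheorem{koro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{expl}[theorem]{Example}
\numberwithin{equation}{abschnitt}
\newcommand{\heading}[1]{\stepcounter{abschnitt}\vspace{0.9cm}
\centerline{\large\bf \arabic{abschnitt}. #1}\nopagebreak\vspace{0.5cm}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\MVal}{\mathbf{MVal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eop}{\hfill$\blacksquare$\medskip}

\begin{document}
\sloppy

\begin{center}
{\Large\bf Zonoid Valued Valuations and Blaschke Valuations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
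\end{center}

\begin{quote}\footnotesize
{\bf Abstract.} The homogeneous, continuous, translation invariant, and $\SO(n)$ equivariant Minkowski valuations whose values are zonoids are completely classified. This rests on a classification of valuations with values in the non-negative measures on the sphere. As applications, Petty's inequality for the volume of projection bodies is extended to all these operators, and a sharp mixed volume inequality is obtained without the assumption that the values are zonoids.
\end{quote}

\heading{Introduction}

Let $\K^n$ be the space of convex bodies (non-empty compact convex sets) in $\R^n$, $n\ge3$, with the Hausdorff metric. A map $\Phi$ from $\K^n$ to an Abelian semigroup is a \emph{valuation} if
\[\Phi K+\Phi L=\Phi(K\cup L)+\Phi(K\cap L)\]
for all $K,L\in\K^n$ with convex union. It has \emph{degree} $i$ if $\Phi(aK)=a^i\Phi K$ for $a>0$. When the semigroup is $\K^n$ with Minkowski addition, one speaks of \emph{Minkowski valuations} \cite{Ludwig}. We write $\MVal_i$ for the cone of those which are continuous, translation invariant, $\SO(n)$ equivariant, and of degree $i$. The basic example is the projection body operator $\Pi_i$ of order $i$. We normalize it by $\Pi_iB=B$, where $B$ is the Euclidean unit ball.

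Two problems have guided the study of these cones since Schneider's work \cite{Schneider74}. The first is to list their elements, in the spirit of Hadwiger's characterization of the intrinsic volumes $V_0,\dots,V_n$. The second is to extend the isoperimetric inequalities for projection bodies to them.

Schuster and Wannerer \cite{SW} proved that for $\Phi\in\MVal_i$, $1\le i\le n-1$, the support function of $\Phi K$ is a spherical convolution
\begin{equation}\label{SW}
h_{\Phi K}=S_i(K,\cdot)*f
\end{equation}
of the $i$th area measure of $K$ with a unique centered, $\SO(n-1)$ invariant signed measure $f$. Dorrek \cite{Dorrek} showed that $f$ is an integrable function, the \emph{generating function} of $\Phi$. Formula (\ref{SW}) does not tell which $f$ occur. Very recently, Brauner and Ortega-Moreno \cite{BO} determined the generating functions of the monotone and the weakly monotone operators. They also proved that for $i\le n-2$ these do not exhaust $\MVal_i$.

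In this article we assume no monotonicity. Instead we ask that the values of $\Phi$ be \emph{zonoids}, that is, limits of finite sums of segments, as the values of $\Pi_i$ are. For this class we obtain a complete list in every degree and dimension. The list is expressed through the orthogonal projections $K|E$ onto subspaces $E$ from the Grassmannian $\Gr_{i+1}$, which carries its invariant probability measure $dE$.

Let $\Sp_E=\Sp^{n-1}\cap E$ and let $s_E(K,\cdot)$ be the surface area measure of $K|E$ relative to $E$, normalized so that $s_E(B,\cdot)$ is a probability measure. By a \emph{zonoid of revolution} $Z\subseteq\R^{i+1}$ we mean an origin-symmetric zonoid invariant under all orthogonal maps that fix the last basis vector. For $v\in\Sp_E$, we denote by $Z(E,v)$ its image under any linear isometry $\R^{i+1}\to E$ that sends this vector to $v$.

\begin{satz}\label{main1}
Let $1\le i\le n-1$. A map $\Phi:\K^n\to\K^n$ belongs to $\MVal_i$ and has only zonoids as values if and only if there is a zonoid of revolution $Z\subseteq\R^{i+1}$ such that
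\begin{equation}\label{formula1}
h_{\Phi K}=\int_{\Gr_{i+1}}\int_{\Sp_E}h_{Z(E,v)}\,ds_E(K,v)\,dE
\end{equation}
for every $K\in\K^n$. The zonoid $Z$ is uniquely determined by $\Phi$.
\end{satz}

Thus the cone of these operators does not depend on $n$, up to isomorphism. It will also follow that all of them are monotone. For $i=n-1$, the theorem is a consequence of Schuster's results \cite{Schuster07}. For $i\le n-2$, the class is strictly larger than the much studied class where $f$ in (\ref{SW}) is the support function of a zonoid. In fact, $f$ need not be a support function at all (Example \ref{example}).

Theorem \ref{main1} is derived from a classification of \emph{Blaschke valuations}. By this we mean valuations with values in the finite non-negative Borel measures on $\Sp^{n-1}$, equipped with the weak topology. The name reflects the fact that adding surface area measures amounts to Blaschke addition of convex bodies (see Haberl \cite{Haberl} for the affine theory). For $\phi\in C(\Sp^{n-1})$, $v\in\Sp_E$, and $t\in[-1,1]$, let $A_t^E\phi(v)$ be the mean value of $\phi$ on $\{u\in\Sp_E:u\cdot v=t\}$. Every finite signed measure $\gamma$ on $[-1,1]$ gives rise to measures $\Psi_\gamma K$ on $\Sp^{n-1}$, defined by
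\begin{equation}\label{formula2}
\int_{\Sp^{n-1}}\phi\,d\Psi_\gamma K=\int_{-1}^1\int_{\Gr_{i+1}}\int_{\Sp_E}A_t^E\phi(v)\,ds_E(K,v)\,dE\,d\gamma(t).
\end{equation}

\begin{satz}\label{main2}
Let $1\le i\le n-1$. The continuous, translation invariant, and $\SO(n)$ equivariant Blaschke valuations of degree $i$ are precisely the maps $\Psi_\gamma$ with $\gamma\ge0$. The measure $\gamma$ is unique up to adding a multiple of $t(1-t^2)^{(i-2)/2}dt$.
\end{satz}

The case $i=n-1$ corresponds to Kiderlen's description of Blaschke endomorphisms \cite{Kiderlen}. Our proof starts from the representation of zonal valuations by Brauner, Hofst\"atter, and Ortega-Moreno \cite{BHO} (see also Knoerr \cite{Knoerr}). We show that in this representation positivity becomes a pointwise condition. Theorem \ref{main2} also concerns \emph{every} $\Phi\in\MVal_i$, since $K\mapsto S_1(\Phi K,\cdot)$ is a Blaschke valuation.

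We turn to the second problem. Petty \cite{Petty} conjectured that ellipsoids minimize the volume of $\Pi_{n-1}K$ among bodies $K$ of given volume. Proofs were given in 2026 by Chen, Feng, Li, Xi, and Xu \cite{Chen} for $n=3$ and by OpenAI \cite{OpenAI} for $n\ge4$. Lutwak \cite{Lutwak} had shown how to pass from the conjecture to the operators $\Pi_i$. For other Minkowski valuations, sharp volume bounds have mainly concerned the polar body of $\Phi K$, see \cite{BS,HS,HKS}. In the following theorem, $r(K)=(V_n(K)/V_n(B))^{1/n}$ is the volume radius and $V$ is the mixed volume.

\begin{satz}\label{main3}
Let $1\le i\le n-1$, let $\Phi\in\MVal_i$ satisfy $\Phi B=B$, and let $K,L\in\K^n$ have interior points.
\begin{enumerate}
\item[(a)] If the values of $\Phi$ are zonoids, then
\begin{equation}\label{ineqa}
r(\Phi K)\ge r(K)^i.
\end{equation}
\item[(b)] Without any further assumption on $\Phi$,
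\begin{equation}\label{ineqb}
V(\Phi K,L,B,\dots,B)\ge V_n(B)\,r(K)^i\,r(L).
\end{equation}
\end{enumerate}
For $i\le n-2$, equality holds in (\ref{ineqa}) if and only if $K$ is a ball, and in (\ref{ineqb}) if and only if $K$ and $L$ are balls.
\end{satz}

Every non-zero $\Phi\in\MVal_i$ has a multiple with $\Phi B=B$. The mean of $h_{\Phi K}$ is then $V_i(K)/V_i(B)$, so both inequalities strengthen the isoperimetric inequality between $V_i$ and $V_n$. Besides Theorem \ref{main2}, the proof uses a volume estimate for spherical means, established in Section 4, and the Milman--Yehudayoff inequality \cite{MY}. Part (a) also uses Petty's inequality from the preprints \cite{Chen,OpenAI}. Theorems \ref{main1}, \ref{main2}, and \ref{main3}(b) are independent of them.

These results do not settle the two problems in full generality. We do not classify the whole cone $\MVal_i$. Nor do we prove that balls minimize $V_{i+1}(\Phi K)/V_{i+1}(K)^i$, the question studied by Ortega-Moreno and Schuster \cite{OS}. For zonoid valued $\Phi$, we obtain in Section 6 the analogous statement for the affine and the harmonic quermassintegrals of degree $i+1$.

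\heading{Preliminaries}

Here we collect the results from convex geometry that we use. General references are \cite{Schneider} and, for spherical harmonics, \cite{Groemer}.

Let $\kappa_d$ be the volume of the $d$-dimensional unit ball. The invariant probability measures on $\Sp^{n-1}$ and $\Sp_E$ are denoted by $\sigma$ and $\sigma_E$. For $E\in\Gr_d$, put $r(K|E)=(V_d(K|E)/\kappa_d)^{1/d}$. Minkowski's inequality in $E$ reads
\begin{equation}\label{mink}
\int_{\Sp_E}h_L\,ds_E(K,\cdot)\ge r(L|E)\,r(K|E)^{d-1},
\end{equation}
with equality for $L=K$. If $E=\R^n$, we write $s(K,\cdot)$ for $s_E(K,\cdot)$. By Minkowski's existence theorem, a finite non-negative measure on $\Sp^{n-1}$ which is centered and not concentrated on a great subsphere equals $s(K,\cdot)$ for some $K$ with interior points.

The origin-symmetric zonoids are the bodies $Z$ with
\begin{equation}\label{zonoid}
h_Z(u)=\int_{\Sp^{n-1}}|u\cdot v|\,d\rho(v)
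\end{equation}
for an even measure $\rho\ge0$. This \emph{generating measure} is unique. For $Z=\Pi_{n-1}K$ it equals $s(K,\cdot)/b_n$, where $b_n=\int|u\cdot v|\,d\sigma(v)$.

On $\Sp^{d-1}$, $d\ge2$, we write $A_t$ for $A_t^{\R^d}$. This operator multiplies spherical harmonics of degree $k$ by $P_k^d(t)$, where $P_k^d$ is the Legendre polynomial of dimension $d$. We have $P_0^d=1$, $P_1^d(t)=t$, and $|P_k^d|\le1$ on $[-1,1]$. These polynomials are orthogonal for the probability measure $\lambda_d$ proportional to $(1-t^2)^{(d-3)/2}dt$, which is the distribution of one coordinate on $\Sp^{d-1}$. If $\pi_k$ is the projection onto the harmonics of degree $k$, then the surface area of a convex body $D\subseteq\R^3$ is
\begin{equation}\label{area3}
S(D)=\sum_{k\ge0}\Big(1-\frac{k(k+1)}2\Big)\|\pi_kh_D\|_{L^2(\Sp^2)}^2.
\end{equation}

We also need three deeper results. The first combines the theorems of Brenier and Caffarelli, in the form given by Alesker, Dar, and Milman.

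\begin{theorem}[\cite{ADM}]\label{brenier}
Let $D\subseteq\R^d$ be a convex body with interior points and let $G$ be the standard Gaussian density on $\R^d$. There is a convex $\psi\in C^2(\R^d)$ with $\nabla\psi(\R^d)\subseteq D$ and $\det\nabla^2\psi=V_d(D)\,G$.
\end{theorem}

For $q\ne0$, we define
\[R_{d,q}(K)=\Big(\int_{\Gr_d}r(K|E)^q\,dE\Big)^{1/q}.\]
By Jensen's inequality, this is non-decreasing in $q$. Up to powers and normalization, $q=d$ gives the intrinsic volume $V_d$, $q=-d$ the harmonic quermassintegral, and $q=-nd$ the affine quermassintegral. Clearly, $R_{n,q}=r$.

\begin{theorem}[\cite{MY}]\label{MY}
If $1\le d\le n-1$ and $K\in\K^n$ has interior points, then $R_{d,-nd}(K)\ge r(K)$, with equality if and only if $K$ is an ellipsoid.
\end{theorem}

\begin{theorem}[\cite{Chen,OpenAI}]\label{petty}
If $K\in\K^n$ has interior points, then $r(\Pi_{n-1}K)\ge r(K)^{n-1}$.
\end{theorem}

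\heading{Zonal Valuations and Averages over Projections}

In this section we determine the non-negative zonal valuations and establish the basic properties of the maps $\Psi_\gamma$. Throughout, $1\le i\le n-1$ and $\lambda=\lambda_{i+1}$.

Fix a pole $\bar e\in\Sp^{n-1}$. A real valued valuation is \emph{zonal} if it is invariant under the stabilizer of $\bar e$ in $\SO(n)$. Let $\Gr_{i+1}^u$ be the set of all $E\in\Gr_{i+1}$ containing $u\in\Sp^{n-1}$, with its invariant probability measure. For $g\in C[-1,1]$, put
\[\varphi_g(K,u)=\int_{\Gr_{i+1}^u}\int_{\Sp_E}g(u\cdot v)\,ds_E(K,v)\,dE.\]
Then $\varphi_g(\vartheta K,\vartheta u)=\varphi_g(K,u)$ for $\vartheta\in\SO(n)$. Since surface area measures are centered, $\varphi_g=0$ for $g(t)=t$.

The next statement combines the disk representation of zonal valuations in \cite{BHO} with Corollary 3.11 and the Kubota type formula (Theorem 5.1) of that paper.

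\begin{theorem}[\cite{BHO}]\label{BHO}
\begin{enumerate}
\item[(a)] Every continuous, translation invariant, zonal valuation of degree $i$ equals $\varphi_g(\cdot,\bar e)$ for some $g\in C[-1,1]$.
\item[(b)] Let $m=n-i-1\ge1$. There is $c_{n,i}>0$ such that for all $p\in C[-1,1]$,
\[\int_{\Sp^{n-1}}p(u\cdot v)\,dS_i(K,v)=c_{n,i}\,\varphi_{Tp}(K,u),\]
where $Tp(s)=(1-s^2)^{m/2}p(s)+ms\int_0^sp(t)(1-t^2)^{(m-2)/2}dt$.
\end{enumerate}
\end{theorem}

As in \cite{BHO,Knoerr}, we extract information about the kernel $g$ by evaluating on cones.

\begin{lem}\label{positive}
Let $g\in C[-1,1]$. Then $\varphi_g(K,\bar e)\ge0$ for all $K\in\K^n$ if and only if there is $c\in\R$ such that $g(t)\ge ct$ on $[-1,1]$.
\end{lem}
{\it Proof.} The condition is clearly sufficient. For the converse, let $-1<a<0<b<1$ and let $K_{a,b}$ be the convex hull of $B\cap\bar e^\perp$ and the two points
\[\frac{\sqrt{1-a^2}}{a}\,\bar e\qquad\mbox{and}\qquad\frac{\sqrt{1-b^2}}{b}\,\bar e.\]
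If $\bar e\in E$, then $K_{a,b}|E$ is the double cone with the same apices over an $i$-dimensional unit ball. On the upper part of its boundary the outer unit normals satisfy $\bar e\cdot v=b$, so this part has area $\kappa_i/b$. On the lower part they satisfy $\bar e\cdot v=a$, and the area is $\kappa_i/|a|$. Hence,
\[0\le\varphi_g(K_{a,b},\bar e)=\frac{\kappa_i}{(i+1)\kappa_{i+1}}\Big(\frac{g(b)}b-\frac{g(a)}a\Big).\]
We can therefore choose $c\in\R$ with $\sup_ag(a)/a\le c\le\inf_bg(b)/b$. This gives $g(t)\ge ct$ for $0<|t|<1$, and continuity does the rest. \eop

\begin{lem}\label{basic}
Let $\gamma$ be a finite signed measure on $[-1,1]$.
\begin{enumerate}
\item[(a)] The map $\Psi_\gamma$ is a weakly continuous, translation invariant, and $\SO(n)$ equivariant valuation of degree $i$. Its values are centered, and $\Psi_\gamma B=\gamma([-1,1])\,\sigma$.
\item[(b)] If $d\gamma=g\,d\lambda$ with $g\in C[-1,1]$, then $d\Psi_\gamma K=\varphi_g(K,\cdot)\,d\sigma$.
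\item[(c)] We have $\Psi_\gamma=0$ if and only if $\gamma$ is a multiple of $t\,d\lambda(t)$.
\end{enumerate}
\end{lem}
{\it Proof.} (a) Fix $E_0\in\Gr_{i+1}$. The two inner integrals in (\ref{formula2}) equal
\begin{equation}\label{mphi}
M_\phi(t,K)=\int_{\SO(n)}\int_{\Sp_{E_0}}A_t^{E_0}(\phi\circ\vartheta)(v)\,ds_{E_0}(\vartheta^{-1}K,v)\,d\vartheta.
\end{equation}
By the weak continuity of surface area measures, $M_\phi$ is continuous on $[-1,1]\times\K^n$. If $K\cup L$ is convex, then $(K\cap L)|E=(K|E)\cap(L|E)$. Hence, $K\mapsto s_E(K,\cdot)$ is a translation invariant valuation of degree $i$, and so is $\Psi_\gamma$. The equivariance is visible in (\ref{mphi}). It implies that $\Psi_\gamma B$ is a multiple of $\sigma$, and $\phi=1$ gives the factor. If $\phi$ is linear, then $A_t^E\phi=t\phi$ on $\Sp_E$, so $M_\phi=0$.

(b) For $v\in\Sp_E$, we have
\[\int_{-1}^1A_t^E\phi(v)\,g(t)\,d\lambda(t)=\int_{\Sp_E}\phi(u)\,g(u\cdot v)\,d\sigma_E(u).\]
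Insert this into (\ref{formula2}). The invariant probability measure on the pairs $(u,E)$ with $u\in\Sp_E$ can be obtained by choosing first $E\in\Gr_{i+1}$ and then $u\in\Sp_E$, or first $u\in\Sp^{n-1}$ and then $E\in\Gr_{i+1}^u$. This yields the claim.

(c) One implication follows from (b). Suppose that $\Psi_\gamma=0$ and put $\gamma_k=\int P_k^{i+1}d\gamma$. For $l\ge0$, let $Y(x)=\mathrm{Re}\,(x_1+\sqrt{-1}\,x_2)^l$. The restriction of $Y$ to $\Sp_E$ is a sum of spherical harmonics $Y_{k,E}$ of degrees $k\le l$. Put
\[c_{kl}=\int_{\Gr_{i+1}}\int_{\Sp_E}Y_{k,E}^2\,d\sigma_E\,dE.\]
If $E$ contains the first two coordinate axes, then $Y_{l,E}=Y|_{\Sp_E}\ne0$. By continuity in $E$, it follows that $c_{ll}>0$.

For small $|\varepsilon|$, the function $1+\varepsilon Y$ on $\Sp^{n-1}$ is the support function of a smooth body $K_\varepsilon$. The density of $s_E(K_\varepsilon,\cdot)$ with respect to $\sigma_E$ is $1+\varepsilon(\Delta_E+i)Y+O(\varepsilon^2)$, uniformly in $E$, where $\Delta_E$ is the Laplacian of $\Sp_E$. Differentiating $\int Y\,d\Psi_\gamma K_\varepsilon=0$ at $\varepsilon=0$ gives
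\[\sum_{k=0}^l(1-k)(k+i)\,c_{kl}\,\gamma_k=0.\]
By induction on $l$, we get $\gamma_l=0$ for all $l\ne1$. Thus, for a suitable $c$, the measure $d\gamma-ct\,d\lambda$ annihilates all polynomials and is zero. \eop

\heading{Auxiliary Results about Spherical Means}

Let $d\ge2$ and $t\in[-1,1]$. For every convex body $D\subseteq\R^d$, the function $A_th_D$ is the support function of a convex body, which we denote by $A_tD$. This is clear for $d=2$, and for $d\ge3$ it is a special case of Kiderlen's theorem \cite{Kiderlen} on convolutions with non-negative zonal measures. The map $A_t$ is Minkowski additive and monotone, and it fixes the balls centered at the origin. The aim of this section is the following estimate.

\begin{prop}\label{volume}
For every convex body $D\subseteq\R^d$, we have $V_d(A_tD)\ge V_d(D)$.
\end{prop}

For $d\ge4$, we follow the approach to volume inequalities through convex potentials in \cite{ADM}. Thus we let $A_t$ act on functions on $\R^d$, as Hofst\"atter and Schuster did in \cite{HoS}. With $s=\sqrt{1-t^2}$, put $A_t\psi(0)=\psi(0)$ and
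\[A_t\psi(x)=\int_{\Sp^{d-1}\cap x^\perp}\psi(tx+s|x|w)\,dw,\qquad x\ne0,\]
where $dw$ is the invariant probability measure. The next lemma shows that the Hessian of $A_t\psi$ is a doubly stochastic average of Hessians of $\psi$.

\begin{lem}\label{hessian}
Let $d\ge4$, $|t|<1$, and $\psi\in C^2(\R^d)$. Then $A_t\psi\in C^2(\R^d\setminus\{0\})$. For $x\ne0$ and $\xi\in\R^d$,
\begin{equation}\label{hessformula}
\xi\cdot\nabla^2(A_t\psi)(x)\,\xi=\int_{\Sp^{d-1}\cap x^\perp}\tr\big(H_w\Lambda_w(\xi)\big)\,dw,
\end{equation}
where $H_w=\nabla^2\psi(tx+s|x|w)$ and the $\Lambda_w(\xi)$ are positive semidefinite matrices such that
\begin{equation}\label{stochastic}
\tr\Lambda_w(\xi)=|\xi|^2\qquad\mbox{and}\qquad\sum_{k=1}^d\Lambda_w(\xi_k)=\mathrm{Id}
\end{equation}
for every orthonormal basis $\xi_1,\dots,\xi_d$.
\end{lem}
{\it Proof.} The smoothness follows by choosing, locally and smoothly in $x$, a rotation that maps a fixed unit vector to $x/|x|$.

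Write $x=\varrho e_0$ with $\varrho=|x|$. For a unit vector $w\perp e_0$, put
\[u=te_0+sw,\qquad\tau=-se_0+tw,\]
and let $P$ be the orthogonal projection onto $\{e_0,w\}^\perp$. Define
\[z=(\xi\cdot e_0)\,u+(\xi\cdot w)\,\tau+tP\xi,\]
\[\Lambda_w(\xi)=z\otimes z+\frac{s^2}{d-3}\big(|P\xi|^2P-P\xi\otimes P\xi\big).\]
This matrix is positive semidefinite. Since $P$ has rank $d-2$, its trace is $|z|^2+s^2|P\xi|^2=|\xi|^2$. It is quadratic in $\xi$, so the sum in (\ref{stochastic}) does not depend on the basis. For a basis containing $e_0$ and $w$, the sum is $u\otimes u+\tau\otimes\tau+t^2P+s^2P=\mathrm{Id}$.

Both sides of (\ref{hessformula}) are quadratic forms in $\xi$. We may therefore assume that $\xi=\beta e_0+e$ with a unit vector $e\perp e_0$. Let $W=\{e_0,e\}^\perp$ and $\alpha=e\cdot w$. The component of $u$ in $W$ is $u_W=s(w-\alpha e)$. Using rotations in the plane spanned by $e_0$ and $e$, we obtain
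\[A_t\psi(ae_0+be)=\int\psi\Big(a(te_0+s\alpha e)+b(te-s\alpha e_0)+\sqrt{a^2+b^2}\,u_W\Big)dw.\]
Put $(a,b)=(\varrho+\varepsilon\beta,\varepsilon)$. At $\varepsilon=0$, the argument of $\psi$ equals $\varrho u$. Its first derivative in $\varepsilon$ is $\beta u+te-s\alpha e_0=z$, and its second derivative is $u_W/\varrho$. Hence,
\begin{equation}\label{step}
\xi\cdot\nabla^2(A_t\psi)(x)\,\xi=\int\Big(z\cdot H_wz+\frac1\varrho\nabla\psi(\varrho u)\cdot u_W\Big)dw.
\end{equation}

To treat the last term, fix $\alpha\in(-1,1)$. Then $\varrho u$ is uniformly distributed on a $(d-3)$-dimensional sphere $\Sigma$ of radius $\varrho|u_W|$ in a translate of $W$. The outer unit normal of $\Sigma$ in this translate is $u_W/|u_W|$, and the tangent space is $\{e_0,e,w\}^\perp$. If $Q$ is the orthogonal projection onto the tangent space, then
\[\Delta_\Sigma\psi=\tr(H_wQ)-\frac{d-3}{\varrho|u_W|^2}\,\nabla\psi\cdot u_W.\]
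The left hand side has mean zero on $\Sigma$. So the last term in (\ref{step}) may be replaced by $|u_W|^2\tr(H_wQ)/(d-3)$. Finally, $|u_W|^2=s^2(1-\alpha^2)=s^2|P\xi|^2$ and $|P\xi|^2Q=|P\xi|^2P-P\xi\otimes P\xi$. This proves (\ref{hessformula}). \eop

\noindent{\it Proof of Proposition \ref{volume}.} Since $A_{\pm1}D=\pm D$, we may assume that $|t|<1$. We may also assume that $D$ has interior points.

If $d=2$, then $A_tD$ is the Minkowski mean of two rotated copies of $D$, and the Brunn--Minkowski inequality applies.

Let $d=3$. By (\ref{area3}) and $|P_k^3(t)|\le1$, the map $A_t$ does not decrease surface area. (This argument is due to Schneider \cite{Schneider74}.) Consider the inner parallel bodies $D_{-a}=\{x:x+aB\subseteq D\}$ for $0\le a\le a_0$, where $a_0$ is the inradius of $D$. Applying $A_t$ to $D_{-a}+aB\subseteq D$ gives $A_t(D_{-a})\subseteq(A_tD)_{-a}$. The volume of a convex body is the integral of the surface areas of its inner parallel bodies. Therefore,
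\[V_3(A_tD)\ge\int_0^{a_0}S\big(A_t(D_{-a})\big)\,da\ge\int_0^{a_0}S(D_{-a})\,da=V_3(D).\]

Now let $d\ge4$. Take $\psi$ from Theorem \ref{brenier} and put $\chi=A_t\psi$. The matrices $H_w$ are positive definite. By Lemma \ref{hessian}, so is $\nabla^2\chi(x)$ for $x\ne0$. If $\Lambda$ is positive semidefinite with trace one, then $\tr(H_w\Lambda)$ is a convex combination of the eigenvalues of $H_w$, and so
\[\log\tr(H_w\Lambda)\ge\tr(\Lambda\log H_w).\]
Let $\xi_1,\dots,\xi_d$ be an orthonormal eigenbasis of $\nabla^2\chi(x)$. By (\ref{hessformula}), Jensen's inequality, and (\ref{stochastic}),
\begin{align*}
\log\det\nabla^2\chi(x)&=\sum_{k=1}^d\log\int\tr\big(H_w\Lambda_w(\xi_k)\big)dw\\
&\ge\int\sum_{k=1}^d\tr\big(\Lambda_w(\xi_k)\log H_w\big)dw=\int\log\det H_w\,dw.
\end{align*}
Since $G$ is radial, $\det H_w=V_d(D)G(x)$ for all $w$. Thus,
\begin{equation}\label{det}
\det\nabla^2\chi\ge V_d(D)\,G\qquad\mbox{on }\R^d\setminus\{0\}.
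\end{equation}

The function $\chi$ is continuous on $\R^d$ and convex on every line that misses the origin. Hence, it is convex. It is not affine on any segment, so $\nabla\chi$ is injective on $\R^d\setminus\{0\}$. From $\nabla\psi(\R^d)\subseteq D$ we get $\psi\le\psi(0)+h_D$ and thus $\chi\le\psi(0)+h_{A_tD}$. By convexity, all gradients of $\chi$ lie in $A_tD$. A change of variables and (\ref{det}) now give
\[V_d(A_tD)\ge\int_{\R^d\setminus\{0\}}\det\nabla^2\chi(x)\,dx\ge V_d(D).\]
\eop

\heading{Proof of the Classification Results}

We can now prove Theorems \ref{main1} and \ref{main2}. Afterwards we compare the zonoid valued operators with those generated by convex bodies.

\medskip

\noindent{\it Proof of Theorem \ref{main2}.} By Lemma \ref{basic}, the maps $\Psi_\gamma$ with $\gamma\ge0$ have the required properties, and the uniqueness statement holds.

Conversely, let $\Psi$ be a Blaschke valuation as in the theorem. By equivariance, $\Psi B=a\sigma$ for some $a\ge0$. Choose non-negative $\eta_j\in C[-1,1]$, supported in $[1-1/j,1]$, with $\int\eta_j(u\cdot v)\,d\sigma(v)=1$. Put
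\[F_j(K,u)=\int_{\Sp^{n-1}}\eta_j(u\cdot v)\,d\Psi K(v).\]
For every $K$, the measures $F_j(K,\cdot)\,d\sigma$ converge weakly to $\Psi K$.

The functional $F_j(\cdot,\bar e)$ is a non-negative, continuous, translation invariant, zonal valuation of degree $i$. By Theorem \ref{BHO}(a), it equals $\varphi_{g_j}(\cdot,\bar e)$ for some $g_j\in C[-1,1]$. By Lemma \ref{positive}, we may subtract a multiple of $t$ from $g_j$ and assume that $g_j\ge0$. The equivariance of $\Psi$ gives $F_j(K,u)=\varphi_{g_j}(K,u)$ for all $u$. With $d\gamma_j=g_j\,d\lambda$, Lemma \ref{basic}(b) now yields
\[F_j(K,\cdot)\,d\sigma=d\Psi_{\gamma_j}K,\qquad K\in\K^n.\]
Taking $K=B$, we see that each of the non-negative measures $\gamma_j$ has total mass $a$. Passing to a subsequence, we may assume that they converge weakly to some $\gamma\ge0$. The function $M_\phi(\cdot,K)$ in (\ref{mphi}) is continuous. Hence, for all $\phi\in C(\Sp^{n-1})$ and $K\in\K^n$,
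\[\int\phi\,d\Psi K=\lim_{j\to\infty}\int_{-1}^1M_\phi(t,K)\,d\gamma_j(t)=\int\phi\,d\Psi_\gamma K.\]
\eop

The first area measure is non-negative, Minkowski linear, weakly continuous, and $\SO(n)$ equivariant. So Theorem \ref{main2} gives the following counterpart of (\ref{SW}), in which the representing measure is non-negative.

\begin{koro}\label{all}
For every $\Phi\in\MVal_i$, $1\le i\le n-1$, there is a finite measure $\gamma\ge0$ on $[-1,1]$ such that $S_1(\Phi K,\cdot)=\Psi_\gamma K$ for all $K\in\K^n$.
\end{koro}

\noindent{\it Proof of Theorem \ref{main1}.} The generating measure of a zonoid of revolution $Z\subseteq\R^{i+1}$ is even and, being unique, has the symmetries of $Z$. It is therefore a mixture of the uniform distributions on the parallels $\{y\in\Sp^i:y_{i+1}=t\}$, with an even mixing measure $\gamma\ge0$ on $[-1,1]$. This sets up a bijection between the zonoids $Z$ and the even measures $\gamma\ge0$. Writing $\phi_u(y)=|u\cdot y|$, we have
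\[h_{Z(E,v)}(u)=\int_{-1}^1A_t^E\phi_u(v)\,d\gamma(t),\qquad u\in\R^n.\]
Consequently, (\ref{formula1}) is equivalent to
\begin{equation}\label{cosine}
h_{\Phi K}(u)=\int_{\Sp^{n-1}}|u\cdot v|\,d\Psi_\gamma K(v).
\end{equation}
By Lemma \ref{basic}(a), this formula defines a zonoid valued element of $\MVal_i$.

Conversely, let $\Phi\in\MVal_i$ be zonoid valued. By (\ref{SW}), $h_{\Phi K}$ is orthogonal to all linear functions. So the center of $\Phi K$ is the origin. Let $\Psi K$ be the generating measure of $\Phi K$. Since generating measures are unique, $\Psi$ is a translation invariant and $\SO(n)$ equivariant Blaschke valuation of degree $i$.

To see that $\Psi$ is continuous, let $K_j\to K$. The total masses $b_n^{-1}\int h_{\Phi K_j}d\sigma$ of the measures $\Psi K_j$ are bounded. Every weak limit of a subsequence is even and generates $\Phi K$, so it equals $\Psi K$.

By Theorem \ref{main2}, $\Psi=\Psi_\gamma$ for some $\gamma\ge0$. Reflecting $\gamma$ at $0$ replaces $\Psi_\gamma K$ by its image under the antipodal map. Since $\Psi K$ is even, we may replace $\gamma$ by its even part, which gives (\ref{cosine}).

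If two even measures satisfy (\ref{cosine}), then both yield the generating measures of all bodies $\Phi K$. By Lemma \ref{basic}(c), their difference is odd, and hence zero. Thus $Z$ is unique. \eop

\begin{koro}
Every zonoid valued $\Phi\in\MVal_i$, $1\le i\le n-1$, is monotone.
\end{koro}
{\it Proof.} For $x,v\in\Sp_E$, the number $h_{Z(E,v)}(x)$ depends only on $x\cdot v$, so it equals $h_{Z(E,x)}(v)$. Write $u|E=ax$ with $a\ge0$ and $x\in\Sp_E$. Then the inner integral in (\ref{formula1}), evaluated at $u$, is $a\int h_{Z(E,x)}\,ds_E(K,\cdot)$. This is a non-negative multiple of a mixed volume in $E$, and so it is monotone in $K$. \eop

\begin{expl}\label{example}\rm
Let $1\le i\le n-2$ and $m=n-i-1$. We construct a zonoid valued $\Phi\in\MVal_i$ whose generating function is not a support function. For $0<\varepsilon<1$, put $\eta(t)=\max\{\varepsilon-|t|,0\}$ and
\[p(t)=\eta(t)-c_\varepsilon|t|,\qquad c_\varepsilon=m\int_0^\varepsilon\eta(t)(1-t^2)^{(m-2)/2}dt.\]
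The transform $T$ of Theorem \ref{BHO} preserves evenness and fixes $|t|$. Almost everywhere on $(0,1)$,
\[\Big(\frac{T\eta(s)}s\Big)'=(1-s^2)^{m/2}\Big(\frac{\eta(s)}s\Big)'\le0,\]
and $T\eta(s)/s=c_\varepsilon$ for $s\ge\varepsilon$. Hence, $Tp\ge0$. By Theorem \ref{BHO}(b), the even function $u\mapsto\int p(u\cdot v)\,dS_i(K,v)$ is non-negative for every $K$. It is therefore the generating density of a zonoid $\Phi K$. The resulting $\Phi\in\MVal_i$ has the generating function
\[f(x)=\int_{\Sp^{n-1}}|x\cdot v|\,p(\bar e\cdot v)\,d\sigma(v).\]
By the formula for the Hessian of a cosine transform (see \cite{Lindquist}), the second derivative of $f$ in the direction $\bar e$ at a unit vector $x\perp\bar e$ is a positive multiple of
\[\int_0^1t^2p(t)(1-t^2)^{(n-4)/2}dt=O(\varepsilon^4)-c_\varepsilon\int_0^1t^3(1-t^2)^{(n-4)/2}dt.\]
Since $c_\varepsilon\sim m\varepsilon^2/2$ as $\varepsilon\to0$, this is negative for small $\varepsilon$. So $f$ is not convex.
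\end{expl}

\heading{Isoperimetric Inequalities}

In this final section we combine Theorem \ref{main2} with Proposition \ref{volume}. We first prove a Minkowski type inequality for Blaschke valuations and then deduce Theorem \ref{main3} in a stronger form. For $1\le i\le n-1$, put
\[N=n(i+1),\qquad q_i=\frac{iN}{N+1},\qquad R(K)=R_{i+1,q_i}(K).\]

\begin{lem}\label{radius}
If $K\in\K^n$ has interior points, then $R(K)\ge r(K)$. For $i\le n-2$, equality holds if and only if $K$ is a ball.
\end{lem}
{\it Proof.} For $i=n-1$ the two sides agree, so let $i\le n-2$. By Jensen's inequality and Theorem \ref{MY}, we have $R(K)\ge R_{i+1,-N}(K)\ge r(K)$. Balls give equality. Conversely, equality forces $K$ to be an ellipsoid for which $r(K|E)$ does not depend on $E$. The product of its $i+1$ longest semi-axes then equals that of its $i+1$ shortest. As $i+1<n$, all semi-axes are equal. \eop

\begin{theorem}\label{blaschke}
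Let $\Psi$ be a continuous, translation invariant, and $\SO(n)$ equivariant Blaschke valuation of degree $i$, $1\le i\le n-1$, with $\Psi B=\sigma$. If $K,L\in\K^n$ have interior points, then
\begin{equation}\label{key}
\int_{\Sp^{n-1}}h_L\,d\Psi K\ge R(K)^i\,r(L).
\end{equation}
Moreover, $\Psi K=s(K_\Psi,\cdot)$ for a convex body $K_\Psi$ with $r(K_\Psi)^{n-1}\ge R(K)^i$.
\end{theorem}
{\it Proof.} By Theorem \ref{main2} and Lemma \ref{basic}(a), we have $\Psi=\Psi_\gamma$ for a probability measure $\gamma$. For $E\in\Gr_{i+1}$, the function $A_t^Eh_L$ is the support function of the body $A_t(L|E)$, formed in $E$. By (\ref{mink}) and Proposition \ref{volume},
\[\int_{\Sp_E}A_t^Eh_L\,ds_E(K,\cdot)\ge r(L|E)\,r(K|E)^i.\]
We integrate over $E$ and $t$ and apply the reverse H\"older inequality with the conjugate exponents $-N$ and $N/(N+1)$. This gives
\[\int h_L\,d\Psi K\ge\int_{\Gr_{i+1}}r(L|E)\,r(K|E)^i\,dE\ge R_{i+1,-N}(L)\,R(K)^i.\]
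Now (\ref{key}) follows from Theorem \ref{MY}, or from $R_{n,-N}=r$ if $i=n-1$.

The measure $\Psi K$ is centered by Lemma \ref{basic}(a). Suppose that it is concentrated on $u^\perp$ for some $u\in\Sp^{n-1}$, and let $L=B+a[-u,u]$. Then the left hand side of (\ref{key}) does not depend on $a$, while the right hand side tends to infinity with $a$. This is impossible, so Minkowski's existence theorem provides $K_\Psi$. Taking $L=K_\Psi$ in (\ref{key}), we get $r(K_\Psi)^n\ge R(K)^i\,r(K_\Psi)$. \eop

When $\Psi K$ is the normalized area measure of order $i$, the body $K_\Psi$ is Lutwak's mixed body. The first step of the next proof follows his use of mixed bodies to pass from $\Pi_{n-1}$ to $\Pi_i$, see \cite{Lutwak86,Lutwak}.

\medskip

\noindent{\it Proof of Theorem \ref{main3}.} (a) Let $\Psi K$ be $b_n$ times the generating measure of $\Phi K$. By the proof of Theorem \ref{main1} and since $\Phi B=B$, the map $\Psi$ satisfies the assumptions of Theorem \ref{blaschke}. Comparing generating measures shows that $\Phi K=\Pi_{n-1}K_\Psi$. Thus, by Theorem \ref{petty}, Theorem \ref{blaschke}, and Lemma \ref{radius},
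\begin{equation}\label{chain}
r(\Phi K)\ge r(K_\Psi)^{n-1}\ge R(K)^i\ge r(K)^i.
\end{equation}

(b) Put $\Psi K=S_1(\Phi K,\cdot)/(n\kappa_n)$. By Corollary \ref{all}, Theorem \ref{blaschke} applies, and we obtain
\[V(\Phi K,L,B,\dots,B)=\kappa_n\int h_L\,d\Psi K\ge\kappa_nR(K)^i\,r(L)\ge\kappa_nr(K)^i\,r(L).\]

Balls give equality in both parts. If $i\le n-2$, then equality in either part implies $R(K)=r(K)$, so $K$ is a ball by Lemma \ref{radius}. In that case (\ref{ineqb}) is Urysohn's inequality for $L$, in which equality holds only for balls. \eop

By Theorem \ref{MY}, we have $R_{i+1,q}(\Phi K)\ge r(\Phi K)$ for $q\ge-N$. Also, $R(K)\ge R_{i+1,q}(K)$ for $q\le q_i$. So (\ref{chain}) has the following consequence.

\begin{koro}\label{quermass}
Let $\Phi\in\MVal_i$, $1\le i\le n-1$, be zonoid valued with $\Phi B=B$, and let $K\in\K^n$ have interior points. If $-N\le q\le q_i$ and $q\ne0$, then
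\[R_{i+1,q}(\Phi K)\ge R_{i+1,q}(K)^i.\]
\end{koro}

This range contains the affine and the harmonic quermassintegrals. The question of Ortega-Moreno and Schuster corresponds to $q=i+1$, which our argument does not reach.

Finally, Theorem \ref{petty} can be replaced in (\ref{chain}) by the classical Petty projection inequality \cite{Petty}, which states that $r((\Pi_{n-1}L)^\circ)\le r(L)^{1-n}$, where $^\circ$ denotes the polar body. Independently of \cite{Chen,OpenAI}, this gives
\[r\big((\Phi K)^\circ\big)\le R(K)^{-i}\le r(K)^{-i}\]
for all $\Phi$ and $K$ as in Corollary \ref{quermass}. For operators generated by zonoids, the inequality between the outer terms is due to Haberl and Schuster \cite{HS} and Berg and Schuster \cite{BS}.

\begin{thebibliography}{99}\small

\bibitem{ADM} S. Alesker, S. Dar, and V. Milman, \emph{A remarkable measure preserving diffeomorphism between two convex bodies in $\R^n$}, Geom. Dedicata 74 (1999), 201--212.

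\bibitem{BS} A. Berg and F.E. Schuster, \emph{Lutwak--Petty projection inequalities for Minkowski valuations and their duals}, J. Math. Anal. Appl. 490 (2020), 124190.

\bibitem{BHO} L. Brauner, G.C. Hofst\"atter, and O. Ortega-Moreno, \emph{The Klain approach to zonal valuations}, arXiv:2410.18651.

\bibitem{BO} L. Brauner and O. Ortega-Moreno, \emph{Convexity and area measures}, arXiv:2612.48972.

\bibitem{Chen} S. Chen, Y. Feng, Y. Li, D. Xi, and L. Xu, \emph{Petty's conjectured projection inequality in dimension three}, preprint, 2026.

\bibitem{Dorrek} F. Dorrek, \emph{Minkowski endomorphisms}, Geom. Funct. Anal. 27 (2017), 466--488.

\bibitem{Groemer} H. Groemer, \emph{Geometric Applications of Fourier Series and Spherical Harmonics}, Cambridge University Press, 1996.

\bibitem{Haberl} C. Haberl, \emph{Blaschke valuations}, Amer. J. Math. 133 (2011), 717--751.

\bibitem{HS} C. Haberl and F.E. Schuster, \emph{Affine vs. Euclidean isoperimetric inequalities}, Adv. Math. 356 (2019), 106811.

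\bibitem{HKS} G.C. Hofst\"atter, P. Kniefacz, and F.E. Schuster, \emph{Affine quermassintegrals and even Minkowski valuations}, Adv. Math. (2025).

\bibitem{HoS} G.C. Hofst\"atter and F.E. Schuster, \emph{Blaschke--Santal\'o inequalities for Minkowski and Asplund endomorphisms}, Int. Math. Res. Not. (2023), 1378--1419.

\bibitem{Kiderlen} M. Kiderlen, \emph{Blaschke- and Minkowski-endomorphisms of convex bodies}, Trans. Amer. Math. Soc. 358 (2006), 5539--5564.

\bibitem{Knoerr} J. Knoerr, \emph{Zonal valuations on convex bodies}, arXiv:2409.01897.

\bibitem{Lindquist} N.F. Lindquist, \emph{Support functions of central convex bodies}, Portugal. Math. 34 (1975), 241--252.

\bibitem{Ludwig} M. Ludwig, \emph{Minkowski valuations}, Trans. Amer. Math. Soc. 357 (2005), 4191--4213.

\bibitem{Lutwak86} E. Lutwak, \emph{Volume of mixed bodies}, Trans. Amer. Math. Soc. 294 (1986), 487--500.

\bibitem{Lutwak} E. Lutwak, \emph{On quermassintegrals of mixed projection bodies}, Geom. Dedicata 33 (1990), 51--58.

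\bibitem{MY} E. Milman and A. Yehudayoff, \emph{Sharp isoperimetric inequalities for affine quermassintegrals}, J. Amer. Math. Soc. 36 (2023), 1061--1101.

\bibitem{OpenAI} OpenAI, \emph{Petty's projection-volume conjecture in dimensions at least four}, preprint, 2026, github.com/openai/math.

\bibitem{OS} O. Ortega-Moreno and F.E. Schuster, \emph{Fixed points of Minkowski valuations}, Adv. Math. 392 (2021), 108017.

\bibitem{Petty} C.M. Petty, \emph{Isoperimetric problems}, Proc. Conf. Convexity and Combinatorial Geometry, Univ. Oklahoma, 1971, 26--41.

\bibitem{Schneider74} R. Schneider, \emph{Equivariant endomorphisms of the space of convex bodies}, Trans. Amer. Math. Soc. 194 (1974), 53--78.

\bibitem{Schneider} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, second edition, Cambridge University Press, 2014.

\bibitem{Schuster07} F.E. Schuster, \emph{Convolutions and multiplier transformations of convex bodies}, Trans. Amer. Math. Soc. 359 (2007), 5567--5591.

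\bibitem{SW} F.E. Schuster and T. Wannerer, \emph{Minkowski valuations and generalized valuations}, J. Eur. Math. Soc. 20 (2018), 1851--1884.

\end{thebibliography}

\end{document}
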